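# Magnetic Susceptibility of the Balian-Werthamer Phase of ³He in Aerogel for Arbitrary Nonmagnetic Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing calculations of the spin susceptibility of the Balian-Werthamer (BW) phase of ³He in aerogel assume s-wave scattering, although a silica strand scatters in many partial waves. We solve the homogeneous scattering model for randomly oriented nonmagnetic scatterers with an arbitrary S-matrix, including vertex, order-parameter and Fermi-liquid corrections. The susceptibility keeps its bulk form, with a Yosida function that we obtain explicitly. In general the field induces a nonunitary component of the order parameter at linear order, which corrects the published result for intermediate s-wave phase shifts. We then determine the largest susceptibility that any such scatterers can produce at a given $T_c$. This bound holds at all temperatures and cannot be improved. An optimal lower bound is proved in an explicit range that includes all $T\ge0.29\,T_{c0}$, where $T_{c0}$ is the bulk transition temperature.

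## 1. Introduction

Liquid ³He remains superfluid inside high-porosity silica aerogel, with a reduced transition temperature [1,2]. When the strands are coated with ⁴He, NMR shows a susceptibility that falls below $T_c$, but by less than in bulk ³He-B [2,3]. This is a principal piece of evidence that the equilibrium phase is a disordered BW state. Much larger susceptibilities have since been measured in the B phase in anisotropic aerogel [4].

The standard theory is the homogeneous scattering model (HSM) [5]. Sharma and Sauls [6] calculated its susceptibility for s-wave scattering in the Born and unitarity limits. They noted that between these limits the magnetization couples to a second component of the propagator, and left that case unsolved. Mineev and Krotkov [7] gave a formula for any s-wave phase shift. They found that even unitarity scattering leaves the susceptibility below the high-pressure data. Later work added aerogel correlations through an effective pairbreaking parameter [8].

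A strand of radius $R\simeq15$ Å has $k_fR\sim10$, so it is far from an s-wave scatterer. Higher partial waves have been included for a single ion in ³He-B [9], in Ginzburg-Landau theory [10], and for the gap and superfluid density of the HSM [11]. We know of no corresponding calculation of the susceptibility at general temperatures, where vertex corrections are needed. In particular, it has not been known how far a different scatterer could raise the susceptibility above the unitarity result.

In this paper we calculate the susceptibility for scatterers of any shape and strength, and optimize it over all of them.

## 2. Scattering Model for ³He-Aerogel

We use weak-coupling quasiclassical theory [12] with the self-consistent t-matrix, and set $\hbar=k_B=1$. The scatterers have density $n_{\rm imp}$ and are small compared with the coherence length. They may be large compared with $1/k_f$. Each is described by an effective potential $u(\hat p,\hat p')$ on the Fermi surface, or equivalently by

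$$K=\pi N_f u,\qquad S=\frac{1-iK}{1+iK}.\tag{1}$$

We make two assumptions.

1. $K$ is Hermitian and spin independent. Its kernel is smooth and time-reversal invariant, $K(\hat p,\hat p')=K(-\hat p',-\hat p)$.
2. The ensemble of scatterers is invariant under rotations and inversion.

An individual scatterer need have no symmetry, so strand segments, clusters and mixtures are all allowed. Phase shifts of $\pi/2$ are included by continuity in $S$.

Kernels are integrated with $d\Omega/4\pi$, and $\langle\cdots\rangle$ is the Fermi-surface average. We write tr for a matrix trace, Tr when the Fermi-surface integral is included, and an overbar for the ensemble average. Define

$$\langle\!\langle A\rangle\!\rangle=\frac{\nu}{4}\,\overline{{\rm Tr}A},\qquad \nu=\frac{n_{\rm imp}}{\pi N_f},\qquad \Lambda=\boldsymbol\sigma\cdot\hat p .$$

The BW order parameter is $\Delta\Lambda$. At each Matsubara frequency $\varepsilon=(2n+1)\pi T>0$ the propagator is specified by an angle $0<\theta<\pi/2$. We abbreviate $c=\cos\theta$, $s=\sin\theta$ and $t=\cot\theta$.

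The scatterer will enter only through the operator

$$M=\frac{1-W}{(1+W)+c\,(1-W)},\qquad W=S\Lambda S^\dagger\Lambda .\tag{2}$$

$W$ is unitary, and its eigenvalue $e^{2i\psi}$ corresponds to the eigenvalue $1/(c+i\cot\psi)$ of $M$. Thus $M$ is normal. Since $\Lambda W\Lambda=W^\dagger$,

$$\Lambda M\Lambda=M^\dagger,\qquad M+M^\dagger=2c\,M^\dagger M.\tag{3}$$

The pairbreaking rate is a sum over eigenvalues,

$$\Gamma(\theta)=\langle\!\langle M^\dagger M\rangle\!\rangle=\frac\nu4\,\overline{\sum_\psi\frac{q}{1-s^2q}},\qquad q=\sin^2\psi.\tag{4}$$

At $\theta=0$ we have $M=\frac12[\Lambda,S]S^\dagger\Lambda$, and so

$$\Gamma(0)\equiv\Gamma_N=\frac\nu4\Big\langle\overline{|(S-1)(\hat p,\hat p')|^2}\,(1-\hat p\cdot\hat p')\Big\rangle_{\hat p,\hat p'}=\frac{v_f}{2\ell},$$

where $\ell$ is the transport mean free path. Equation (4) shows that $\Gamma(\theta)$ is nondecreasing and that

$$\Gamma_N\le\Gamma(\theta)\le\Gamma_N/c^2.\tag{5}$$

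The two extremes are the rates for Born and unitarity scattering.

## 3. Magnetization of the B Phase in Aerogel

Let $\sum_\varepsilon$ denote $2\pi T\sum_{n\ge0}$. In zero field, $\theta$ and $\Delta$ solve

$$\frac\Delta s=\frac\varepsilon c+\Gamma(\theta),\qquad \ln\frac{T}{T_{c0}}=\sum_\varepsilon\Big(\frac s\Delta-\frac1\varepsilon\Big).\tag{6}$$

For $\Delta\to0$ these give the Abrikosov-Gorkov equation. Fixing $T_c/T_{c0}$ is therefore the same as fixing $\Gamma_N/T_{c0}$.

For every ensemble of Sec. 2 the susceptibility has the same form as in the bulk [12],

$$\frac{\chi_B}{\chi_N}=1-\frac{1}{3(1+F_0^a)}\;\frac{1-\tilde Y}{1-\left(\frac13A_0^a+\frac2{15}A_2^a\right)(1-\tilde Y)},\tag{7}$$

where $A_l^a=F_l^a/[1+F_l^a/(2l+1)]$. No other Landau parameter appears.

To specify $\tilde Y$, split the spin into $\sigma_i^\parallel=\hat p_i\Lambda$ and $\sigma_i^\perp=\sigma_i-\hat p_i\Lambda$. With $i$ summed, define three vertex functions,

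$$V_\parallel=\langle\!\langle M\sigma_i^\parallel M\sigma_i^\parallel\rangle\!\rangle,\quad V_\perp=\langle\!\langle M\sigma_i^\perp M\sigma_i^\perp\rangle\!\rangle,\quad iC=\langle\!\langle M\sigma_i^\parallel M\sigma_i^\perp\rangle\!\rangle.\tag{8}$$

They are real by Eq. (3), because $\Lambda$ commutes with $\sigma_i^\parallel$ and anticommutes with $\sigma_i^\perp$. Put

$$P=\frac{\Delta}{s^3}+V_\parallel,\qquad Q=\frac{2\Delta}{s^3}+V_\perp,\qquad D=PQ+C^2 .$$

Our first result is

$$\boxed{\;\tilde Y=1-\sum_\varepsilon\frac QD+\frac{2I_1^2}{I_2}\;},\qquad I_1=\sum_\varepsilon\frac{Ct}{D},\quad I_2=\sum_\varepsilon\Big(\frac s\Delta-\frac{2Pt^2}{D}\Big).\tag{9}$$

Here $P$, $Q$ and $I_2$ are positive. The last term in $\tilde Y$ comes from a change of the order parameter at linear order in the field. For $\mathbf H\parallel\hat z$,

$$\mathbf d(\hat p)=\Delta\,\hat p+i\eta\,\hat z\times\hat p,\qquad \eta=-h\,I_1/I_2,\tag{10}$$

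where $h\propto H$ is the local Zeeman energy defined in Sec. 4.2.

Our second result bounds $\tilde Y$ in terms of $\Gamma_N$ alone. Let $(\theta_u,\Delta_u)$ solve Eq. (6) with $\Gamma=\Gamma_N/c^2$, and let $(\theta_b,\Delta_b)$ solve it with $\Gamma=\Gamma_N$. Then, for all scatterers and all $T<T_c$,

$$\boxed{\;\tilde Y\le Y_{\max}\equiv1-\sum_\varepsilon\frac{1}{\Delta_u/s_u^3+\Gamma_N/c_u^2}\;}\tag{11}$$

In the other direction,

$$\tilde Y\ge Y_{\min}\equiv1-\sum_\varepsilon\frac{1}{\Delta_b/s_b^3-\Gamma_N}\qquad\text{if}\quad \Delta_b(T)\le2\pi T+\frac{2\Gamma_N}{\sqrt5}.\tag{12}$$

Both bounds are approached arbitrarily closely by scatterers that reverse the quasiparticle momentum. The s-wave results of Ref. [6] are these same two expressions with the explicit $\Gamma_N$ in the denominators replaced by $\Gamma_N/3$. In particular, the s-wave unitarity limit is not the maximum.

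Since $\Delta_b\le1.77\,T_{c0}$, the condition in Eq. (12) holds whenever $T\ge0.29\,T_{c0}$. It also holds at all temperatures near the critical pressure, where $\Delta_b\ll\Gamma_N$. We have not proved the lower bound outside the stated range.

In ³He, $F_0^a<-2/3$, so $\frac13A_0^a+\frac2{15}A_2^a<0$. Equation (7) is then increasing for all $\tilde Y\le1$, and the bounds carry over to $\chi_B$.

Section 4 derives Eqs. (6)–(12). Section 5 evaluates them and shows that the bounds are optimal.

## 4. Fermi-Liquid Theory for Arbitrary Scatterers

We use the Nambu basis of time-reversed pairs, in which $K$ is proportional to the unit Nambu matrix. We divide the usual propagator by $-i\pi$, so that $\hat g^2=1$. The homogeneous transport equation is $[\hat X+\hat\Sigma,\hat g]=0$, with

$$\hat X=(\varepsilon+i\mathbf h\cdot\boldsymbol\sigma)\hat\tau_3+\begin{pmatrix}0&\mathbf d\cdot\boldsymbol\sigma\\ \mathbf d^*\!\cdot\boldsymbol\sigma&0\end{pmatrix},\qquad \hat\Sigma(\hat p)=\nu\,\overline{\big[(1+iK\hat g)^{-1}iK\big](\hat p,\hat p)} .$$

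The field $\mathbf h(\hat p)$ contains the Zeeman and exchange energies. The gap equation sets $\mathbf d\cdot\boldsymbol\sigma$ equal to a coupling constant $\lambda$ times the triplet p-wave part of $\pi T\sum_n g_{12}$. Negative frequencies follow from $\hat g(-\varepsilon)=-\hat\tau_3\hat g(\varepsilon)^\dagger\hat\tau_3$.

The transport equation says that

$$\mathcal F=\tfrac14\langle{\rm tr}\,\hat X\hat g\rangle+\Phi,\qquad \Phi=\frac\nu4\,\overline{\ln\det(1+iK\hat g)},\tag{13}$$

is stationary under variations $\delta\hat g=[\hat A,\hat g]$. Indeed, $\delta\mathcal F=\frac14\langle{\rm tr}(\hat X+\hat\Sigma)\delta\hat g\rangle$. Here $\Phi$ is the standard generating functional of the t-matrix; see, for example, Ref. [13].

We introduce Riccati amplitudes $a,b$ [14] by

$$\hat g=\hat U\hat\tau_3\hat U^{-1},\qquad \hat U=\begin{pmatrix}1&-a\\ b&1\end{pmatrix}.$$

Then $g_{11}=(1+ab)^{-1}(1-ab)$ and $g_{12}=2(1+ab)^{-1}a$. Interchanging $a$ and $b$ gives $-g_{22}$ and $g_{21}$. Direct multiplication gives

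$$(1+iK\hat g)\,\hat U=\begin{pmatrix}1+iK&0\\0&1-iK\end{pmatrix}\begin{pmatrix}1&-Sa\\ S^\dagger b&1\end{pmatrix}.$$

Hence, up to a constant,

$$\Phi=\frac\nu4\,\overline{\ln\det\big[(1+SaS^\dagger b)(1+ab)^{-1}\big]}.\tag{14}$$

The determinant exists because $S-1$ is of trace class. It has the structure of Beenakker's determinant for the Andreev levels of a junction [15].

We parametrize the amplitudes by spin matrices $\alpha(\hat p)$ and $\beta(\hat p)$:

$$a=r\,e^{\alpha}\Lambda,\qquad b=r\,\Lambda e^{\beta},\qquad r=\tan(\theta/2).$$

Three facts will be used.

*Time reversal.* The map $A^\#(\hat p,\hat p')=\sigma_yA(-\hat p',-\hat p)^{T}\sigma_y$ reverses products, preserves traces, and leaves $S$ and $\Lambda$ fixed. For $\mathbf h=0$ and $\mathbf d=\Delta\hat p$ it gives

$$\mathcal F(\alpha,\beta)=\mathcal F(\beta^\#,\alpha^\#),\tag{15}$$

and the same holds for $\Phi$ alone.

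*Isotropy.* Rotational invariance makes $\overline{M(\hat p,\hat p)}$ a combination of $1$ and $\Lambda$, and inversion removes $\Lambda$. Equation (3) gives $\langle\!\langle M\rangle\!\rangle=c\Gamma$. So for any spin matrix $\gamma(\hat p)$,

$$\langle\!\langle M\gamma\rangle\!\rangle=\tfrac12c\,\Gamma\,\langle{\rm tr}\,\gamma\rangle.\tag{16}$$

*Expansion in one amplitude.* For $\alpha=0$, $SaS^\dagger b=r^2We^\beta$. Let $R=r^2W/(1+r^2W)$, which equals $R_0-\frac12s^2M$ with $R_0=\frac12(1-c)$. Differentiating Eq. (14) twice gives, to second order,

$$\begin{aligned}\Phi(0,\beta)-\Phi(0,0)&=\langle\!\langle(R-R_0)\beta\rangle\!\rangle+\tfrac12\langle\!\langle R\beta(1-R)\beta-R_0(1-R_0)\beta^2\rangle\!\rangle\\&=-\frac{s^2}{2}\langle\!\langle M\beta\rangle\!\rangle-\frac{s^2c}{4}\langle\!\langle M\beta^2\rangle\!\rangle-\frac{s^4}{8}\langle\!\langle(M\beta)^2\rangle\!\rangle .\end{aligned}\tag{17}$$

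### 4.1 Equilibrium in zero field

At $\alpha=\beta=0$, $\hat g=c\,\hat\tau_3+s\Lambda\hat\tau_1$. To first order,

$$\delta g_{11}=-\Lambda\,\delta g_{22}\Lambda=-\tfrac12s^2(\alpha+\beta),\qquad \delta g_{12}\Lambda+\Lambda\,\delta g_{21}=sc\,(\alpha+\beta).\tag{18}$$

By Eqs. (16)–(18), the term of $\mathcal F$ linear in $\beta$ is $\frac14(\Delta sc-\varepsilon s^2-s^2c\Gamma)\langle{\rm tr}\beta\rangle$. Equation (15) gives the same coefficient for $\alpha$. Its vanishing is the first of Eqs. (6). The second follows from $1/\lambda=\sum_\varepsilon s/\Delta$ on eliminating $\lambda$ and the cutoff in favor of $T_{c0}$.

In $\Delta/s=\varepsilon/c+\Gamma(\theta)$, the left side decreases from infinity and the right side increases to infinity as $\theta$ goes from $0$ to $\pi/2$. The root is therefore unique. Increasing $\Delta$ raises both $\theta$ and $\Delta/s$, so the gap equation has a unique solution for $T<T_c$. Increasing the function $\Gamma$ lowers $\theta$ and raises $\Delta/s$. Equation (5) then gives

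$$\theta_u\le\theta\le\theta_b\ \ \text{at equal }\varepsilon\text{ and }\Delta,\qquad \Delta_u(T)\le\Delta(T)\le\Delta_b(T).\tag{19}$$

### 4.2 Linear response to the Zeeman field

Take $\mathbf H\parallel\hat z$ and drop the index $z$ on $\sigma_z^{\parallel,\perp}$. The first-order quantities $\alpha$, $\beta$ and $\mathbf h\cdot\boldsymbol\sigma$ are linear in $\mathbf H$, covariant under joint spin and orbital rotations, and even in $\hat p$ by inversion. Each is therefore a combination of $\sigma^\parallel$ and $\sigma^\perp$. We call the coefficient of $\sigma^\parallel$ in the field $h$, so that $\hat p\cdot\mathbf h=h\hat p_z$.

The only triplet correction with this symmetry is

$$\mathbf d\cdot\boldsymbol\sigma=(\Delta+\eta\sigma^\perp)\Lambda,\qquad \sigma^\perp\Lambda=i\boldsymbol\sigma\cdot(\hat z\times\hat p).$$

An imaginary $\eta$ is a uniform spin rotation, so we take $\eta$ real.

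The linearized transport equation is the stationarity condition for the second-order part $\mathcal F_2$ of Eq. (13). The difficult term is the part of $\Phi_2$ bilinear in $\alpha$ and $\beta$. Spin conservation fixes it, as follows.

Since $S$ commutes with $\sigma_z$, Eq. (14) is invariant under

$$a\to e^{v\sigma_z}a\,e^{w\sigma_z},\qquad b\to e^{-w\sigma_z}b\,e^{-v\sigma_z}$$

for any complex $v,w$. Applied to $a=b=r\Lambda$, this generates

$$\alpha=-\beta=(v+w)\sigma^\parallel+(v-w)\sigma^\perp+\tfrac12vw\,[\sigma_z,\Lambda\sigma_z\Lambda]+\cdots .$$

The commutator is traceless and drops out at second order by Eqs. (15) and (16). Thus $\Phi_2(\beta,-\beta)=0$ for every combination $\beta$ of $\sigma^\parallel$ and $\sigma^\perp$.

These combinations have $\beta^\#=-\beta$, so Eq. (15) gives $\Phi_2(\beta,0)=\Phi_2(0,\beta)$. The parallelogram identity for the quadratic form $\Phi_2$ then yields

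$$\Phi_2(\beta,\beta)=4\Phi_2(0,\beta)=-s^2c^2\Gamma\langle\beta^2\rangle-\tfrac12s^4\langle\!\langle(M\beta)^2\rangle\!\rangle .\tag{20}$$

We have used the fact that $\beta^2$ is a multiple of the unit matrix.

Equation (15) also shows that $\alpha+\beta$ and $\alpha-\beta$ decouple in $\mathcal F_2$. By Eq. (18), $h$ and $\eta$ couple only to $\alpha+\beta$, and the $\sigma^\perp$ part of the field does not couple at all. For $\alpha=-\beta$ the quadratic form is $\frac12\Delta s\langle\beta^2\rangle$, which is nondegenerate. The solution therefore has $\alpha=\beta$.

For $\alpha=\beta$, define a matrix angle by $\tan(\Theta/2)=re^\beta$. Then $g_{11}=\cos\Theta$, $g_{12}=\sin\Theta\,\Lambda$, and

$$\tfrac14\langle{\rm tr}\hat X\hat g\rangle=\tfrac12\big\langle{\rm tr}\big[(\varepsilon+ih\sigma^\parallel)\cos\Theta+(\Delta+\eta\sigma^\perp)\sin\Theta\big]\big\rangle .$$

To second order,

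$$\cos\Theta=c-s^2\beta-s^2c\,\beta^2,\qquad \sin\Theta=s+sc\,\beta+\tfrac12s(c^2-s^2)\beta^2 .$$

Eliminating $\varepsilon$ with Eq. (6), the coefficient of $\langle\beta^2\rangle$ becomes $s^2c^2\Gamma-\frac12\Delta s$. Its first term cancels the first term of Eq. (20).

Now write $s^2\beta=-im\,\sigma^\parallel+z\,\sigma^\perp$, so that $s^4\langle\beta^2\rangle=(2z^2-m^2)/3$. By isotropy the $i=z$ terms in Eq. (8) are one third of the sums. We obtain

$$6\mathcal F_2=Pm^2-Qz^2-2Cmz-2hm+4\eta tz .\tag{21}$$

The vertex equations thus reduce to two equations at each frequency,

$$Pm-Cz=h,\qquad Cm+Qz=2\eta t,$$

with the real solution

$$m=\frac{Qh+2Ct\eta}{D},\qquad z=\frac{2Pt\eta-Ch}{D}.\tag{22}$$

The corrections to the propagator are

$$\delta g_{11}=im\sigma^\parallel-z\sigma^\perp,\qquad \delta g_{12}=t\,(z\sigma^\perp-im\sigma^\parallel)\Lambda .$$

When $\varepsilon$ and $-\varepsilon$ are added, only $m$ survives in $\delta g_{11}$ and only $z$ survives in $\delta g_{12}$. The gap equation becomes

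$$\sum_\varepsilon\Big(tz-\frac{s}{\Delta}\eta\Big)=0.\tag{23}$$

With Eq. (22) this gives $\eta=-hI_1/I_2$. It follows that $\sum_\varepsilon m=(1-\tilde Y)h$, with $\tilde Y$ as in Eq. (9). Each summand in Eq. (9) is $O(\varepsilon^{-3})$ or smaller, so the cutoff can be removed.

It remains to include the exchange field. Normalize the spin polarization $\mathbf n(\hat p)$ so that it equals $\mathbf h(\hat p)$ in the normal state. Then

$$\mathbf n=\mathbf h+\frac{i\pi T}{2}\sum_n{\rm tr}(\boldsymbol\sigma\,\delta g_{11})=\mathbf h-(1-\tilde Y)\,h\,\hat p\,\hat p_z .$$

Landau's relation is $\mathbf h=h_{\rm ext}\hat z-\langle F^a\mathbf n\rangle$, with $h_{\rm ext}=-\mu H$. The vector $\hat p\hat p_z$ contains only the harmonics $l=0$ and $2$. Projecting on them gives

$$h=\frac{h_{\rm ext}}{1+F_0^a}+\Big(\tfrac13A_0^a+\tfrac2{15}A_2^a\Big)(1-\tilde Y)h,\qquad (1+F_0^a)\langle n_z\rangle=h_{\rm ext}-\tfrac13(1-\tilde Y)h .$$

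Eliminating $h$ gives Eq. (7).

### 4.3 Bounds on the Yosida function

**Inequalities for the vertex functions.** By Eq. (3),

$$V_\parallel=\langle\!\langle M\hat p_iM^\dagger\hat p_i\rangle\!\rangle=\frac\nu4\Big\langle\hat p\cdot\hat p'\ \overline{{\rm tr}\,M(\hat p,\hat p')M(\hat p,\hat p')^\dagger}\Big\rangle_{\hat p,\hat p'} .\tag{24}$$

Without the factor $\hat p\cdot\hat p'$ this is $\Gamma$. Hence $|V_\parallel|\le\Gamma<\Delta/s$, and $P>0$.

Next consider the operators

$$A_i=M\sigma_i^\parallel-\sigma_i^\parallel M^\dagger,\qquad B_i=M\sigma_i^\perp+\sigma_i^\perp M^\dagger .$$

The identities $\sigma_i^\parallel\sigma_i^\parallel=1$, $\sigma_i^\perp\sigma_i^\perp=2$ and $\sigma_i^\parallel\sigma_i^\perp=0$ give

$$\langle\!\langle A_i^\dagger A_i\rangle\!\rangle=2(\Gamma-V_\parallel),\quad \langle\!\langle B_i^\dagger B_i\rangle\!\rangle=2(2\Gamma+V_\perp),\quad \langle\!\langle A_iB_i\rangle\!\rangle=2iC .$$

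The Cauchy-Schwarz inequality therefore reads

$$C^2\le(\Gamma-V_\parallel)(2\Gamma+V_\perp),\tag{25}$$

and both factors are nonnegative.

Define $Q'=Q-2\Delta c^2/s^3=2\Delta/s+V_\perp$. Then $Q'>2\Gamma+V_\perp\ge0$. This gives $Q>0$ and $2Pt^2/D\le2t^2/Q<s/\Delta$, so $I_2>0$. Equation (25) also gives

$$P+\frac{C^2}{Q'}\le\frac{\Delta}{s^3}+\Gamma .\tag{26}$$

Equations (22) and (23) are the stationarity conditions of

$$\mathcal G=\sum_\varepsilon\Big(6\mathcal F_2-\frac{2s}{\Delta}\eta^2\Big).$$

The stationary value is half the linear term, namely $-(1-\tilde Y)h^2$. Since $P>0$, this value is the minimum over the $m$'s when the $z$'s and $\eta$ are held at the solution.

Completing the square in $\eta$ and then in $z$ bounds each summand, for any real $m$:

$$6\mathcal F_2-\frac{2s}{\Delta}\eta^2\le Pm^2-Q'z^2-2Cmz-2hm\le\Big(\frac\Delta{s^3}+\Gamma\Big)m^2-2hm .$$

The last step uses Eq. (26). Minimizing over $m$ gives the first inequality in

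$$\sum_\varepsilon\frac1{\Delta/s^3+\Gamma}\ \le\ 1-\tilde Y\ \le\ \sum_\varepsilon\frac1P .\tag{27}$$

The second follows from Eq. (9), because $Q/D\le1/P$ and $I_2>0$.

**Dependence on the gap.** Let $Y_{\max}(\Delta)$ and $Y_{\min}(\Delta)$ denote the expressions in Eqs. (11) and (12) for an arbitrary $\Delta$, with the angles found from the first of Eqs. (6). We show that both decrease with $\Delta$.

In these two cases

$$\Delta t=\varepsilon+\Gamma_Nc^{\pm1},\tag{28}$$

with the upper sign for Born scattering. Differentiation shows that the summands in Eqs. (11) and (12) equal $\partial c/\partial\varepsilon$. It also gives $\partial c/\partial\Delta=-t\,\partial c/\partial\varepsilon=\partial s/\partial\varepsilon$. Hence

$$\frac{\partial Y_{\max,\min}}{\partial\Delta}=-\sum_\varepsilon\frac{\partial^2s}{\partial\varepsilon^2}.\tag{29}$$

To find the sign, continue Eq. (28) to ${\rm Re}\,\varepsilon>0$. For ${\rm Re}\,t>0$, both $c=(1+t^{-2})^{-1/2}$ and $1/c$ have positive real part, and both are bounded on any half-plane ${\rm Re}\,t\ge{\rm const}>0$. The second iterate of $t\mapsto(\varepsilon+\Gamma_Nc^{\pm1})/\Delta$ therefore maps the right half-plane into a compact subset of itself. By the Schwarz lemma the map has a unique fixed point, which is analytic in $\varepsilon$.

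The function $s=(1+t^2)^{-1/2}$ is real only if $t$, and hence $\varepsilon$, is real. Also $s\simeq\Delta/\varepsilon$ at large ${\rm Re}\,\varepsilon$. As a function of $\varepsilon^2$, therefore, $s$ is analytic off the negative axis, positive on the positive axis, and tends to zero at $+\infty$. Its imaginary part is negative in the upper half-plane. Any function with these properties has a Stieltjes representation [16],

$$s=\int_0^\infty\frac{d\rho(E)}{\varepsilon^2+E^2},\qquad d\rho\ge0 .$$

Finally,

$$\sum_\varepsilon\frac{\partial^2}{\partial\varepsilon^2}\frac1{\varepsilon^2+E^2}=\frac{\pi\sinh(E/T)}{2ET^2\,[1+\cosh(E/T)]^2}>0,$$

so the derivative (29) is negative.

**Upper bound.** By Eq. (6),

$$\frac\Delta{s^3}+\Gamma=\frac\Delta{s^3}+\frac\Delta s-\frac\varepsilon c .$$

The right side decreases with $\theta$, and $\theta\ge\theta_u$ at equal $\Delta$. Equation (27) therefore gives $\tilde Y\le Y_{\max}(\Delta)$. Since $\Delta\ge\Delta_u$, this is at most $Y_{\max}(\Delta_u)$, which proves Eq. (11).

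**Lower bound.** Write $M=M'+iM''$ with $M'$ and $M''$ Hermitian. Equation (24) becomes

$$V_\parallel=\langle\!\langle M'\hat p_iM'\hat p_i\rangle\!\rangle+\langle\!\langle M''\hat p_iM''\hat p_i\rangle\!\rangle\ge-\langle\!\langle M''^2\rangle\!\rangle .$$

The first term is nonnegative because $M'=cM^\dagger M\ge0$. The second is estimated using $|\hat p\cdot\hat p'|\le1$. The eigenvalues of $M''^2$ satisfy

$$\frac{q(1-q)}{(1-s^2q)^2}\le q+(1-t^2)\Big(\frac q{1-s^2q}-q\Big),$$

since the two sides differ by $s^2c^2q^3/(1-s^2q)^2$. Therefore

$$V_\parallel+\Gamma_N\ge(t^2-1)(\Gamma-\Gamma_N).\tag{30}$$

Now compare with the Born solution at the same $\Delta$, for which $t_b\le t$. Equation (6) gives

$$\Delta(t-t_b)=c\Gamma-c_b\Gamma_N\ge c_b(\Gamma-\Gamma_N).$$

Because $s^{-3}=(1+t^2)^{3/2}$ is convex in $t$, it follows that $\Delta/s^3-\Delta/s_b^3\ge3t_b^2(\Gamma-\Gamma_N)$. Adding Eq. (30),

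$$P-\Big(\frac\Delta{s_b^3}-\Gamma_N\Big)\ge(4t_b^2-1)(\Gamma-\Gamma_N).$$

By Eq. (6), $t_b\ge\frac12$ exactly when $\Delta\le2\varepsilon+2\Gamma_N/\sqrt5$. Since $\Delta\le\Delta_b$, the condition in Eq. (12) ensures this at every Matsubara frequency. Equation (27) then gives $\tilde Y\ge Y_{\min}(\Delta)\ge Y_{\min}(\Delta_b)$, which proves Eq. (12).

## 5. Susceptibility

### 5.1 Spherical scatterers

Let $S=e^{2i\delta_l}$ in partial wave $l$. The operator $\Lambda$ interchanges the states $l=j\mp\frac12$ of total angular momentum $j$. Hence $M$ is diagonal. On the shell $l$ it equals $M_l$ for $j=l+\frac12$ and $M_{l-1}^*$ for $j=l-\frac12$, where

$$M_l=\frac1{c+i\cot(\delta_l-\delta_{l+1})}.$$

Define

$$V_0=\langle\!\langle M^2\rangle\!\rangle=\nu\sum_l(l+1)\,{\rm Re}\,M_l^2,\qquad \mathcal E=\nu\sum_l\frac{\big[(l+1)M_l+lM_{l-1}^*\big]^2}{2l+1}.$$

Then

$$\Gamma=\nu\sum_l(l+1)|M_l|^2,\quad V_\parallel={\rm Re}\,\mathcal E-V_0,\quad V_\perp={\rm Re}\,\mathcal E,\quad C={\rm Im}\,\mathcal E .\tag{31}$$

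To derive this, use $\sigma_i^{\parallel,\perp}=\frac12(\sigma_i\pm\Lambda\sigma_i\Lambda)$. It gives $V_{\parallel,\perp}=\frac12({\rm Re}\,T_1\pm T_2)$ and $C=\frac12{\rm Im}\,T_1$, where

$$T_1=\langle\!\langle M\sigma_iM\sigma_i\rangle\!\rangle,\qquad T_2=\langle\!\langle M\sigma_iM\Lambda\sigma_i\Lambda\rangle\!\rangle .$$

On the shell $l$, $\frac12{\rm tr}M=[(l+1)M_l+lM_{l-1}^*]/(2l+1)$. The identity $\sigma_iM\sigma_i=2\,{\rm tr}M-M$ then gives $T_1=2\mathcal E-V_0$.

In $T_2$, $\sigma_i$ conserves $l$ and $\Lambda\sigma_i\Lambda$ conserves $2j-l$, so only matrix elements within one multiplet contribute. There the two operators reduce to $J_i/j$ and $-J_i/(j+1)$, in one order or the other. Their product summed over $i$ is $-1$, so $T_2=-V_0$.

**s-wave scattering.** If only $\delta_0$ is nonzero,

$$V_\parallel=\tfrac13\nu\,{\rm Re}\,M_0^2,\qquad V_\perp=4V_\parallel,\qquad C=-\frac{4\nu}{3}\,\frac{c\cot\delta_0}{(c^2+\cot^2\delta_0)^2}.$$

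In the Born and unitarity limits $C=0$, and $V_\parallel$ equals $-\Gamma_N/3$ and $\Gamma_N/3c^2$ respectively. Equation (9) then reproduces Ref. [6].

For intermediate phase shifts, the formula of Mineev and Krotkov [7] is $\tilde Y=1-\sum_\varepsilon1/P$, with no change in the order parameter. They discard part of the first-order self-energy as a shift of the chemical potential, between Eqs. (52) and (55) of their preprint. That part is spin dependent and odd in frequency. It changes the pairbreaking rates of $\uparrow\uparrow$ and $\downarrow\downarrow$ pairs in opposite directions, and it is the origin of $C$.

Since $C$ has the same sign at all frequencies, $\eta\ne0$, and the susceptibility is strictly larger than their value. The correction does not affect the slope at $T_c$. A related splitting of the pairbreaking rates, caused there by polarized solid ³He, was found in Ref. [17]. Here no magnetic scatterers are needed.

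**Large hard spheres.** For $k_fR\gg1$, the difference $\delta_l-\delta_{l+1}$ varies slowly with $l$, and $\sin^2(\delta_l-\delta_{l+1})\to1-(l/k_fR)^2$ for $l<k_fR$. The bracket in $\mathcal E$ tends to $(2l+1)\,{\rm Re}\,M_l$. Thus $C\to0$ and $V_\parallel\to\Gamma$, and

$$\tilde Y=1-\sum_\varepsilon\frac1{\Delta/s^3+\Gamma(\theta)},\qquad \Gamma(\theta)=-2\Gamma_N\,\frac{s^2+\ln c^2}{s^4}.\tag{32}$$

This result contains no adjustable phase shift.

**Backscatterers and optimality of the bounds.** Take $\delta_l=(-1)^l\delta$ for $l\le L$ and $\delta_l=0$ otherwise. Let $L\to\infty$ at fixed $\Gamma_N$, so that $\nu\propto L^{-2}$.

For $1\le l<L$ we have $M_{l-1}^*=M_l$, and so $\mathcal E=\nu\sum_{l<L}(2l+1)M_l^2+O(1/L)$. The imaginary parts alternate in sign. At any $T>0$, uniformly in the Matsubara frequency,

$$C\to0,\qquad \Gamma\to\frac{\Gamma_N}{1-s^2\sin^22\delta},\qquad V_\parallel\to\Gamma_N\,\frac{c^2\sin^22\delta-\cos^22\delta}{(1-s^2\sin^22\delta)^2}.$$

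For $\delta=\pi/4$ the scatterer is an ideal retroreflector. Then $\Gamma=V_\parallel=\Gamma_N/c^2$, and $\tilde Y\to Y_{\max}$. For $\delta\to0$, $\Gamma=-V_\parallel=\Gamma_N$, and $\tilde Y\to Y_{\min}$. Neither bound can be improved within the class of S-matrices of Sec. 2.

### 5.2 Zero-temperature limit

Equation (6) can be written $\varepsilon=\Delta t-\langle\!\langle M\rangle\!\rangle$, so $\partial\varepsilon/\partial c=\Delta/s^3+V_0$ with $V_0=\langle\!\langle M^2\rangle\!\rangle$. When $C=0$, changing variables from $\varepsilon$ to $c$ gives

$$\tilde Y(0)=c_0+\int_{c_0}^1dc\,\frac{V_\parallel-V_0}{\Delta/s^3+V_\parallel}.\tag{33}$$

Here $c_0=c(\varepsilon\to0)$ is the density of states at the Fermi level in units of $N_f$.

For weak scatterers of any shape, $M\simeq i(K-\Lambda K\Lambda)$. Then $C=0$ and $V_0=-\Gamma_N$, and Eq. (24) gives $V_\parallel=\frac23\Gamma_2-\Gamma_N$, where

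$$\Gamma_2=\nu\big\langle\overline{|K(\hat p,\hat p')|^2}\,[1-P_2(\hat p\cdot\hat p')]\big\rangle_{\hat p,\hat p'} .$$

For $\Gamma_N\ll\Delta$, Eq. (33) becomes $\tilde Y(0)\simeq\pi\Gamma_2/8\Delta$. The residual susceptibility thus measures the quadrupolar relaxation rate. At fixed $T_c$ this rate can lie anywhere between $0$ and $3\Gamma_N$.

The upper bound has $V_\parallel=V_0$. Hence $Y_{\max}(0)=c_0$, the residual density of states of the unitarity limit. In that limit $\zeta\equiv\Gamma_N/\Delta=c_0^2/\sqrt{1-c_0^2}$. Integrating the gap equation over $\theta$ up to $\theta_0=\arccos c_0$ gives

$$\ln\frac{\Delta}{2\Gamma_c}=\ln\tan\frac{\theta_0}{2}+\zeta\,(\tan\theta_0-\theta_0),$$

where $\Gamma_c=0.882\,T_{c0}$ is the rate that destroys superfluidity. The bound at $T=0$ is therefore

$$\tilde Y(0)\le c_0,\qquad \frac{\Gamma_N}{\Gamma_c}=\frac{2c_0^2}{1+c_0}\exp\Big[c_0-\frac{c_0^2\arccos c_0}{\sqrt{1-c_0^2}}\Big].\tag{34}$$

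For comparison, s-wave unitarity scattering gives

$$\tilde Y(0)=c_0-\frac23\int_{c_0}^1\frac{\zeta s^3\,dc}{c^2+\zeta s^3/3}.\tag{35}$$

In the dilute limit this tends to $[1-\pi/(3\sqrt3)]\,c_0\simeq0.40\,c_0$. The true maximum is then about 2.5 times the unitarity value.

### 5.3 Comparison with experiment

At experimental levels of disorder the margin is much smaller. For $c_0=\frac12$, Eq. (34) gives $\Gamma_N/\Gamma_c\simeq0.41$, or $T_c/T_{c0}\simeq0.70$, a typical value for 98% aerogel. Equation (35) gives $\tilde Y(0)\simeq0.44$. With $F_0^a=-\frac34$ and $F_2^a=0$, Eq. (7) yields:

| | $\tilde Y(0)$ | $\chi_B(0)/\chi_N$ |
|---|---|---|
| Pure ³He-B | 0 | 1/3 |
| s-wave unitarity scattering | 0.44 | 0.52 |
| Supremum over all scatterers | 1/2 | 5/9 |

Near $T_c$ the vertex and order-parameter corrections to $\tilde Y$ are $O(\Delta^4)$, so $Y_{\max}$ has the same slope as the s-wave unitarity result. Mineev and Krotkov [7] found that the slopes measured at 18.7 and 32 bar [2,3] are about half the theoretical ones. By Eq. (11), no choice of scatterer in the model of Sec. 2 can remove that discrepancy.

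Equation (11) supplies the same test at every temperature, using only $T_c$, $T_{c0}$ and the Landau parameters. A susceptibility above the bound requires physics outside this model. Possibilities include inhomogeneity on the scale of the coherence length [5,8], global anisotropy [4], magnetic scattering, strong coupling, and a different order parameter.

## 6. Conclusion

Within the HSM, the susceptibility of the BW phase is given by Eqs. (7)–(9) for every isotropic, inversion-symmetric ensemble of nonmagnetic scatterers. Spin conservation reduces the vertex problem to two equations per frequency and one order-parameter amplitude, however many partial waves contribute. The solution contains the Born and unitarity results, corrects the formula for intermediate s-wave phase shifts, and gives a closed expression for large hard spheres.

At fixed $T_c$, the supremum of the susceptibility over all such scatterers is given by Eq. (11) at every temperature. The infimum is given by Eq. (12) in the range stated there. Whether that lower bound extends to all lower temperatures remains open.
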